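\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\coker}{coker}
\def\M{\mathcal M}\def\N{\mathcal N}\def\T{\mathcal T}
\def\Vee{\mathcal V}\def\Veebar{\overline{\mathcal V}}
\def\Kbar{\overline{\mathcal K}}\def\Lie{\mathcal L}
\def\Dbar{\overline{\mathcal D}}\def\Deebar{\overline{\mathbb D}}
\def\deebarb{\overline\partial_b}\def\bdeebar{{}^b\overline\partial}
\def\Ha{\mathscr H}\def\Root{\mathscr R}\def\Hol{\mathcal O}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\a{\mathfrak a}\def\rr{\mathfrak r}\def\inner{\mathbf i}
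\def\e{\varepsilon}\def\Wedge{{\textstyle\bigwedge}}

\begin{document}

\title[Indicial cohomology without invariant metrics]{Indicial cohomology of complex $b$-manifolds without invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indicial cohomology of the $b$-Dolbeault complex at an arbitrary compact boundary component of a complex $b$-manifold, in terms of a nonselfadjoint operator on the kernel of the Kohn Laplacian. This removes the invariant metric from a theorem of Mendoza. We give sharp bounds for the number and location of the eigenvalues. We also show that the root vectors are always complete in the lowest and highest degrees, and in all degrees under a condition on ergodic averages.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a complex $b$-manifold in the sense of Mendoza \cite{Me1}: a manifold with boundary whose $b$-tangent bundle has an integrable complex structure. Let $\N$ be a compact connected component of $\partial\M$, of dimension $2n+1$. It carries an elliptic structure $\Veebar\subset\C T\N$ and a real vector field $\T$ spanning $\Vee\cap\Veebar$. A defining function $\rr$ determines a closed section $\beta$ of $\Veebar^*$ with $\langle\beta,\T\rangle=a-i$, $a$ real, and $\Kbar=\ker\beta$ is a CR structure. The indicial family of the $b$-Dolbeault complex at $\N$ is the elliptic complex
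\[
\Dbar(\sigma)=\Deebar+i\sigma\beta\wedge,\qquad\sigma\in\C,
\]
where $\Deebar$ is the differential of $\Veebar$. The boundary spectrum $\spec^q_{b,\N}(\bdeebar)$ consists of the $\sigma$ with $H^q_{\Dbar(\sigma)}(\N)\neq0$.

The main theorem of \cite{Me1}, Theorem 9.2, computes these groups when $\Veebar$ has a $\T$-invariant Hermitian metric. In that case $a$ can be taken constant, and $-i\Lie_\T$ is selfadjoint with compact resolvent on the kernel $\Ha^q$ of the Kohn Laplacian \cite{Me2}. Its eigenspaces in degrees $q$ and $q-1$ make up the indicial cohomology. The hypothesis forces the flow of $\T$ to be isometric, and arbitrarily small perturbations of the standard sphere violate it.

Here we assume nothing about the flow or the Levi form, and we allow coefficients in any holomorphic vector bundle. The operator $(i-a)^{-1}(-i\Lie_\T)$ always commutes with $\deebarb$. We show that it induces an operator $A_q$ with compact resolvent on $\Ha^q$, and prove the following.
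\begin{enumerate}
\item For every $\sigma$ there is an exact sequence
\[
0\to\coker(\sigma-A_{q-1})\to H^q_{\Dbar(\sigma)}(\N)\to\ker(\sigma-A_q)\to0,
\]
so $\spec^q_{b,\N}(\bdeebar)=\spec A_q\cup\spec A_{q-1}$. The stalks of the indicial cohomology sheaf are the root spaces (generalized eigenspaces) of $A_q$.
\item $A_q$ has $O(r^{n+1})$ eigenvalues in $|\sigma|\le r$. With trivial coefficients, each of them satisfies $|\Re\sigma-\Im\sigma\int a\,d\mu|\le\frac12h_\mu$ for some $\T$-invariant probability measure $\mu$, where $h_\mu$ is the entropy. The exponent $n+1$ and the constant $\frac12$ are optimal.
\item The root vectors of $A_q$ span a dense subspace of $\Ha^q$ for $q=0$ and $q=n$, hence for all $q$ if $\dim\N\le3$. They do so for all $q$ in any dimension if the numbers $\arctan\int a\,d\mu$, $\mu$ invariant, fill an interval of length less than $\pi/(n+1)$.
\end{enumerate}
In the setting of \cite{Me1} the entropy is zero and this interval is a point. We do not know whether the condition in (3) can be dropped for $0<q<n$.

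The later work on complex $b$-structures known to us mainly concerns local models \cite{BF,AJ}. Krainer and Mendoza \cite{KM} relate the indicial cohomology of a general elliptic cone complex to its closed extensions. The nearest relatives of (3) in degree zero are the density of finite vectors for contractions of Stein cones, treated by Ornea and Verbitsky \cite{OV}, and the Runge property of spirallike domains, see \cite{CG}. No Stein filling is available in our situation. For automorphisms of compact K\"ahler manifolds, the analogue of the entropy bound follows from an inequality of Dinh \cite{Di}. Our proof rests on Kozlovski's work \cite{Ko} on the growth of differential forms.

\medskip
Section~\ref{sBoundary} exhibits the indicial complex as a mapping cone. The operator $A_q$ is constructed in Section~\ref{sSpectrum}, using the meromorphic inverse of the indicial Laplacian as in \cite[Section 6]{Me1}.

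Section~\ref{sCohomology} contains the proof of (1), and Section~\ref{sDistribution} that of (2), together with examples.

Completeness is taken up in Section~\ref{sCompleteness} by the Phragm\'en--Lindel\"of method of Keldysh and Agmon \cite{Ag,GK}. Degree zero needs a further idea, which occupies Section~\ref{sSections}: a compact torus acts on the holomorphic sections near each end of the model cylinder. An appendix states the results we quote.

\section{The boundary complexes}\label{sBoundary}

From \cite[Section 4]{Me1} we use that $\Veebar$ is involutive, $\Vee+\Veebar=\C T\N$, $\Vee\cap\Veebar=\C\T$, and $\Deebar\beta=0$. Fix a vector bundle $F\to\N$ with an operator $\Deebar$ on sections of $\Wedge^q\Veebar^*\otimes F$ that satisfies the Leibniz rule and $\Deebar^2=0$. The restriction of a holomorphic bundle on $\M$ is an example. All forms have values in $F$, which is omitted from the notation. Replacing $\rr$ by $e^w\rr$, $w$ real, has the effect
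\begin{equation}\label{Gauge}
\beta\mapsto\beta+\Deebar w,\qquad a\mapsto a+\T w,\qquad \Dbar(\sigma)\mapsto e^{-i\sigma w}\Dbar(\sigma)e^{i\sigma w}.
\end{equation}

Let $\a_t$ be the flow of $\T$, let $\Lie_\T=\inner_\T\Deebar+\Deebar\inner_\T$, and write $\a_t^*$ for the group generated by $\Lie_\T$. Then
\begin{equation}\label{Cartan}
\Dbar(\sigma)\inner_\T+\inner_\T\Dbar(\sigma)=\Lie_\T+\sigma(1+ia).
\end{equation}
This operator generates the group
\begin{equation}\label{Group}
W_t(\sigma)\phi=\exp\Big(\sigma\int_0^t(1+ia\circ\a_{t'})\,dt'\Big)\,\a_t^*\phi,
\end{equation}
which therefore acts trivially on $H^q_{\Dbar(\sigma)}(\N)$.

Let $E^q\cong\Wedge^q\Kbar^*\otimes F$ be the kernel of $\inner_\T$ in degree $q$. On its sections put
\[
P=(i-a)^{-1}(-i\Lie_\T)=-(1+ia)^{-1}\Lie_\T.
\]
Every $q$-form is uniquely $u+i\beta\wedge v$ with $u\in E^q$, $v\in E^{q-1}$, and we denote it by $(u,v)$. The $E^{q+1}$-component of $\Deebar u$ is $\deebarb u$, and contraction with $\T$ shows that $\Deebar u=\deebarb u-i\beta\wedge Pu$. Since $\beta$ is closed,
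\begin{equation}\label{Cone}
\Dbar(\sigma)=\begin{bmatrix}\deebarb&0\\ \sigma-P&-\deebarb\end{bmatrix}.
\end{equation}
For constant $a$ this is \cite[(9.1)]{Me1} up to normalization. From $\Dbar(\sigma)^2=0$ we get $P\deebarb=\deebarb P$, whether or not the flow preserves $\Kbar$.

We shall also use the cylinder $X=\R_s\times\N$, with
\[
T^{0,1}X=\{V+\langle\beta,V\rangle\partial_s:V\in\Veebar\}.
\]
This bundle is involutive and contains no nonzero real vector. So $X$ is a complex manifold, and $F$ pulls back to a holomorphic bundle on it. Translations in $s$ are holomorphic. Hence so is the flow $\tilde\a_t$ of $\tilde\T=J\partial_s=\T+a\partial_s$, and the two flows form a holomorphic action of $\C$. An analytic set invariant under translations is thus invariant under $\tilde\a_t$. With $D_s=-i\partial_s$, a section $U$ of $F$ is holomorphic if and only if
\begin{equation}\label{CR}
\deebarb U(s)=0,\qquad D_sU=PU.
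\end{equation}

Finally, let $[a_-,a_+]$ be the set of integrals $\int a\,d\mu$ with $\mu$ an $\a_t$-invariant probability measure. By \eqref{Gauge} it does not depend on $\rr$. The set
\[
S=\{\sigma\in\C:\Re\sigma=c\,\Im\sigma\text{ for some }c\in[a_-,a_+]\}
\]
consists of two opposite sectors of opening $\vartheta=\arctan a_+-\arctan a_-$.

\section{Spectrum}\label{sSpectrum}

Choose any Hermitian metrics on $\Kbar$ and $F$ and any smooth positive density. Give $(u,v)$ the norm of the orthogonal sum. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2$ and $H^1$.

\begin{lemma}\label{Parameter}
Let $\Sigma\subset\C$ be a closed cone such that $\Re\sigma\ne a(x)\Im\sigma$ for all $x\in\N$ and $\sigma\in\Sigma\setminus0$. For large $\sigma\in\Sigma$ the Laplacian $\Delta_\sigma$ of $\Dbar(\sigma)$ is invertible. If $\phi\in L^2$ is $\Dbar(\sigma)$-closed, then $\psi=\Dbar(\sigma)^\star\Delta_\sigma^{-1}\phi$ satisfies
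\[
\Dbar(\sigma)\psi=\phi,\qquad\|\psi\|_1+|\sigma|\|\psi\|\le C\|\phi\|.
\]
\end{lemma}

\begin{proof}
The symbol with parameter of $\Dbar(\sigma)$ is exterior multiplication by $i(\xi|_{\Veebar}+\sigma\beta)$, $\xi\in T^*\N$. If this covector vanishes and $\sigma\in\Sigma$, pairing with $\T$ gives $\Re\sigma=a\Im\sigma$. So $\sigma=0$, and then $\xi=0$. Freezing coefficients, we obtain
\[
\|\psi\|_1+|\sigma|\|\psi\|\le C\big(\|\Dbar(\sigma)\psi\|+\|\Dbar(\sigma)^\star\psi\|+\|\psi\|\big).
\]
The last term is absorbed for large $\sigma$, and Hodge theory gives the rest.
\end{proof}

The lemma applies to $\Sigma_0=\{|\Im\sigma|\le c_0|\Re\sigma|\}$ for small $c_0>0$. The operator $\Box(\sigma)=\Dbar(\sigma)\Dbar(\bar\sigma)^\star+\Dbar(\bar\sigma)^\star\Dbar(\sigma)$ is elliptic, polynomial in $\sigma$, commutes with $\Dbar(\sigma)$, and is invertible for large real $\sigma$. By (A1),
\[
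Q(\sigma)=\Dbar(\bar\sigma)^\star\Box(\sigma)^{-1}=\begin{bmatrix}Q_1(\sigma)&G(\sigma)\\ Q_3(\sigma)&Q_2(\sigma)\end{bmatrix}
\]
is meromorphic on $\C$ as a family of operators $H^k\to H^{k+1}$ for every $k$. Its singular Laurent coefficients have finite rank and preserve $C^\infty$, so their ranges lie in $C^\infty$. In view of \eqref{Cone}, the identity $\Dbar Q+Q\Dbar=I$ gives
\begin{equation}\label{Homotopy}
\begin{gathered}
\deebarb G=G\deebarb,\\
G(\sigma-P)=I-\deebarb Q_1-Q_1\deebarb,\qquad(\sigma-P)G=I+\deebarb Q_2+Q_2\deebarb.
\end{gathered}
\end{equation}

Let $Z^q$ be the kernel of $\deebarb$ in $L^2(\N;E^q)$, let $B^q=\deebarb C^\infty(\N;E^{q-1})$, and let $\overline{B^q}$ be its closure, which contains $\deebarb H^1$. Put $\Ha^q=Z^q\ominus\overline{B^q}$ and let $\Pi$ be the orthogonal projection on $\Ha^q$. This space is the common kernel of $\deebarb$ and $\deebarb^\star$. By (A2) it is the $L^2$ kernel of the Kohn Laplacian $\Box_b$.

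The operator $G(\sigma)$ maps $Z^q$ into $Z^q\cap H^1$ and preserves $B^q$ and $\overline{B^q}$. So the compact operator $R(\sigma)=\Pi G(\sigma)|_{\Ha^q}$ satisfies $R(\sigma)\Pi=\Pi G(\sigma)$ on $Z^q$. By \eqref{Homotopy},
\begin{equation}\label{Inverse}
R(\sigma)\Pi(\sigma-P)u=\Pi u,\qquad\Pi(\sigma-P)G(\sigma)h=h
\end{equation}
for $u\in Z^q\cap H^1$ and $h\in\Ha^q$. For large real $\lambda$, Lemma~\ref{Parameter} applied to $(0,h)$ gives
\begin{equation}\label{GBound}
\|G(\lambda)h\|_1+\lambda\|G(\lambda)h\|+\lambda\|Q_2(\lambda)h\|\le C\|h\|.
\end{equation}
Thus $\lambda G(\lambda)h=h+PG(\lambda)h+\deebarb Q_2(\lambda)h$ is bounded in $L^2$ and tends to $h$ as a distribution. Consequently
\begin{equation}\label{Weak}
\lambda R(\lambda)h\to h\quad\text{weakly as }\lambda\to+\infty.
\end{equation}

\begin{proposition}\label{Operator}
The formula $A_q\Pi u=\Pi Pu$, $u\in Z^q\cap H^1$, defines a closed, densely defined operator in $\Ha^q$ with compact resolvent $R(\sigma)=(\sigma-A_q)^{-1}$. Moreover:
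\begin{enumerate}
\item $\|R(\sigma)\|\le C/|\sigma|$ for large $\sigma\in\Sigma_0$;
\item $\|R(\sigma)\|\le e^{C|\sigma|}$ for large $\sigma$ in any closed cone meeting $S$ only at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Pi u=0$, then $R(\lambda)\Pi Pu=0$ for all large $\lambda$ by \eqref{Inverse}, and $\Pi Pu=0$ by \eqref{Weak}. So $A_q$ is well defined. Now \eqref{Inverse} says that $R(\sigma)$ is its resolvent, and \eqref{Weak} shows that its domain is dense.

If $(u,v)\in H^1$ solves $\Dbar(\sigma)(u,v)=(0,h)$, then $(\sigma-A_q)\Pi u=h$. For large $\sigma\in\Sigma_0$, Lemma~\ref{Parameter} therefore shows that $\sigma-A_q$ is onto, hence invertible, and gives (1).

For (2), note that $t^{-1}\int_0^ta\circ\a_{t'}\,dt'=a+\T w$ with $w=t^{-1}\int_0^t(t-t')\,a\circ\a_{t'}\,dt'$. Limits of averages over long orbit segments are invariant measures. So for large $t$ the range of $a+\T w$ lies in any prescribed neighborhood of $[a_-,a_+]$. Lemma~\ref{Parameter} then applies to the given cone and the defining function $e^w\rr$. Undoing \eqref{Gauge} costs a factor $e^{C|\sigma|}$.
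\end{proof}

We write $\pi_\sigma$ for the Riesz projection of $A_q$ at $\sigma$, and $\Root^q_\sigma$ for its range, the root space.

\section{Indicial cohomology}\label{sCohomology}

Following \cite[Section 6]{Me1}, the stalk $\mathfrak H^q_{\sigma_0}$ of the indicial cohomology sheaf is the cohomology of $\Dbar(\sigma)$ acting on germs at $\sigma_0$ of meromorphic families of smooth forms, modulo holomorphic ones. The order of the pole of a class is the least order of the pole of a representative.

\begin{theorem}\label{Main}
Let $\N$ be any compact boundary component of a complex $b$-manifold, and let $F$, $\rr$ and the metrics be arbitrary. For all $q$ and $\sigma_0\in\C$ there is an exact sequence
\[
0\to\coker(\sigma_0-A_{q-1})\to H^q_{\Dbar(\sigma_0)}(\N)\to\ker(\sigma_0-A_q)\to0.
\]
In particular
\[
\spec^q_{b,\N}(\bdeebar)=\spec A_q\cup\spec A_{q-1}.
\]
The map $\sum_{k\ge1}(\sigma-\sigma_0)^{-k}(u_k,v_k)\mapsto\Pi u_1$ induces an isomorphism $\mathfrak H^q_{\sigma_0}\to\Root^q_{\sigma_0}$ which turns multiplication by $\sigma$ into $A_q$. The order of the pole of a class is the least $m$ with $(A_q-\sigma_0)^m\Pi u_1=0$.
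\end{theorem}

\begin{proof}
Let $H^q_b=(Z^q\cap C^\infty)/B^q$ be the smooth Kohn--Rossi cohomology, and let $\iota:H^q_b\to\Ha^q$ be induced by $\Pi$. Then $\iota P=A_q\iota$. As $\deebarb$ need not have closed range, $\iota$ may have a large kernel. We first show that this kernel contributes nothing.

Put $z=\sigma-\sigma_0$, $M=P-\sigma_0$, and $G(\sigma)=\sum G_jz^j$. By \eqref{Homotopy}, the $G_j$ act on $H_b^q$, and there
\[
G_{j-1}-G_jM=G_{j-1}-MG_j=\delta_{j0}I.
\]
Hence $I-G_{-1}=-G_{m-1}M^m$ and $M^mG_{-1}=G_{-1-m}$ for all $m\geq1$, and the last operator vanishes for large $m$. So $G_{-1}$ is a projection of $H^q_b$ onto $\bigcup_m\ker M^m$. It commutes with $M$, and $M$ is invertible on its kernel.

Since $G_{-1}$ is bounded on $L^2$ and has finite rank, $G_{-1}\overline{B^q}=G_{-1}B^q\subset B^q$. Define $\rho:\Ha^q\to H^q_b$ by $\rho h=[G_{-1}h]$. Then $\rho\iota=G_{-1}$, because $u-\Pi u\in\overline{B^q}$ for $u\in Z^q$. Also $\iota\rho=\pi_{\sigma_0}$, this being the residue of $R(\sigma)$. It follows that $\iota$ maps $G_{-1}H^q_b$ isomorphically onto $\Root^q_{\sigma_0}$. Therefore $M$ on $H_b^q$ has the same kernel and cokernel as $A_q-\sigma_0$. The first assertion now follows from the long exact sequence of the cone \eqref{Cone},
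\[
H^{q-1}_b\xrightarrow{-M}H^{q-1}_b\to H^q_{\Dbar(\sigma_0)}(\N)\to H^q_b\xrightarrow{-M}H^q_b.
\]

The stalk fits into the same sequence with $H_b^q$ replaced by $H^q_b\otimes(\C[z,z^{-1}]/\C[z])$ and $-M$ by $z-M$. On the summand where $M$ is invertible, so is $z-M$, since $z$ is locally nilpotent. On the summand where $M$ is nilpotent, $z-M$ divides a power of $z$ and so is onto. Its kernel there consists of the sums $\sum_kz^{-k}M^{k-1}y$ with $y\in G_{-1}H_b^q$. This gives the isomorphism.

A class with a pole of order at most $m$ is killed by $z^m$. Conversely, if $z^m\phi-\Dbar(\sigma)\psi$ is holomorphic, then $\phi-\Dbar(\sigma)(z^{-m}\psi)$ has a pole of order at most $m$.
\end{proof}

\begin{remark}
By \eqref{Gauge} and the theorem, the spectrum and Jordan blocks of $A_q$ depend neither on $\rr$ nor on the metrics. Suppose that $a$ is constant and that the metrics and density are invariant. Then $\a_t^*$ is unitary and commutes with $\Pi$. So $(i-a)A_q$ is a restriction of the selfadjoint operator $-i\Lie_\T$ on $\Ha^q$, and equals it because the two have a common resolvent point. Kernels and cokernels then agree and all poles are simple. This recovers Theorem 9.2 and Proposition 9.5 of \cite{Me1}.
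\end{remark}

\section{Distribution of the spectrum}\label{sDistribution}

The principal symbol of $\Box_b$ is a scalar nonnegative quadratic form of rank $2n$. So there are finitely many real vector fields $Y_j$, spanning a subbundle of rank $2n$, such that $\Box_b-\sum\nabla_{Y_j}^\star\nabla_{Y_j}$ has order one. Here $\nabla$ is any connection on $E^q$. Hence
\begin{equation}\label{Basic}
\sum\|\nabla_{Y_j}w\|^2\le\|\deebarb w\|^2+\|\deebarb^\star w\|^2+C\|w\|_1\|w\|.
\end{equation}

\begin{lemma}\label{Boxes}
For small $\delta>0$, the inequality $\|w\|\le C\delta\sum\|\nabla_{Y_j}w\|+C\delta^2\|w\|_1$ holds on a closed subspace of $H^1(\N;E^q)$ of codimension at most $C\delta^{-2n-2}$.
\end{lemma}

\begin{proof}
Errors $O(\delta)\|w\|$ can be absorbed. So we may assume that $w$ is scalar and supported in a chart $(x,t)\in\R^{2n}\times\R$, and that $Y_j=\partial_{x_j}+c_j(x,t)\partial_t$, $1\le j\le 2n$. Divide the chart into cubes of side $\delta$. Let $c^0$ be the value of $c$ at the center of a cube. Cover the cube by $O(\delta^{-1})$ disjoint boxes in which $x$ ranges over its base and $t-c^0\cdot x$ over an interval of length $\delta^2$. If $w$ has mean zero on a box, Poincar\'e's inequality there reads
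\[
\int|w|^2\le C\delta^2\sum\int|(\partial_{x_j}+c_j^0\partial_t)w|^2+C\delta^4\int|\partial_tw|^2.
\]
Since $c-c^0=O(\delta)$ on the box, we may replace $c^0$ by $c$. There are $O(\delta^{-2n-2})$ boxes in all, with bounded overlap, and we sum over them.
\end{proof}

\begin{theorem}\label{Weyl}
Let $p=3n+4$. For large real $\lambda$, the singular values $s_j$ of $\lambda R(\lambda)$ satisfy $\sum s_j^p\le C\lambda^{n+1}$. Consequently
\[
\sum_{|\sigma|\le r}\dim\Root^q_\sigma=O(r^{n+1}).
\]
\end{theorem}

\begin{proof}
Let $0<\e\le1$, and let $\Phi$ be the mollifier of (A3) with $\nu=\lambda/\e$. For $h\in\Ha^q$ we have $\|\Phi h\|_1\le C\nu\|h\|$, and \eqref{Basic} gives $\|\nabla_{Y_j}\Phi h\|\le C\nu^{1/2}\|h\|$. Apply Lemma~\ref{Boxes} with $\delta=\e\nu^{-1/2}$. We get $\|\Phi h\|\le C\e\|h\|$ for $h$ in a subspace of codimension at most $C\lambda^{n+1}\e^{-3n-3}$. For such $h$ and all $g\in\Ha^q$, \eqref{GBound} yields
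\[
|\langle\lambda R(\lambda)g,h\rangle|\le|\langle\lambda G(\lambda)g,\Phi h\rangle|+|\langle(I-\Phi^\star)\lambda G(\lambda)g,h\rangle|\le C\e\|g\|\|h\|.
\]
So at most $C\lambda^{n+1}\e^{-3n-3}$ singular values exceed $C\e$. They are all bounded by a constant, and summing over dyadic $\e$ gives the first claim. An eigenvalue $\sigma$ of $A_q$ with $|\sigma|\le\lambda$ gives an eigenvalue $\lambda/(\lambda-\sigma)$ of $\lambda R(\lambda)$ of modulus at least $\frac12$. The second claim follows from Weyl's inequality (A4).
\end{proof}

Let $c_F=\limsup_{|t|\to\infty}|t|^{-1}\log\|\a_t^*\|$, the norm being taken on $C^0(\N;F)$. This number is nonnegative. It vanishes if $F$ is trivial or has an exact Hermitian metric in the sense of \cite{Me1}.

\begin{theorem}\label{Entropy}
For each $\sigma\in\spec^q_{b,\N}(\bdeebar)$ there is an invariant probability measure $\mu$ with
\[
\Big|\Re\sigma-\Im\sigma\int a\,d\mu\Big|\le\tfrac12h_\mu(\a_1)+c_F.
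\]
In particular, if $c_F=0$ and the flow has zero topological entropy, then the boundary spectrum lies in $S$.
\end{theorem}

\begin{proof}
Put $\chi=\Re\sigma-a\Im\sigma$, and let $\phi\neq0$ be a harmonic $q$-form for $\Dbar(\sigma)$. Since $W_t(\sigma)\phi-\phi$ is exact, $\|W_t(\sigma)\phi\|\ge\|\phi\|$. By \eqref{Group}, for every $\e>0$,
\[
1\le C_\e e^{2(c_F+\e)|t|}\int_\N\exp\Big(2\int_0^t\chi(\a_{t'}x)\,dt'\Big)\big\|\Wedge^q(d\a_t|_{\Veebar_x})\big\|^2dx.
\]
Give the compact complex manifold $X/\Z$ the metric for which the projection $T^{0,1}X\to\Veebar$ is isometric. This projection intertwines $d\tilde\a_t$ and $d\a_t$. As $d\tilde\a_t$ is complex linear, its real singular values are those of $d\a_t|_{\Veebar}$, each taken twice. So the last factor of the integrand equals $\|\Wedge^{2q}d\tilde\a_t\|$.

Apply (A5) to $\tilde\a_{\pm1}$ on $X/\Z$, with the potential $g_\pm=2\int_0^{\pm1}\chi\circ\a_t\,dt$. We get $\tilde\a_1$-invariant measures $\nu_\pm$ with $h_{\nu_\pm}+\int g_\pm d\nu_\pm\ge-2c_F$. Project them to $\N$ and average over the flow for unit time. The first operation preserves entropy by (A6), and the second because entropy is affine and each $\a_t$ commutes with $\a_1$. The resulting flow-invariant measures satisfy
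\[
\pm\int\chi\,d\mu_\pm\ge-\tfrac12h_{\mu_\pm}-c_F.
\]
If $\int\chi\,d\mu_+\le0$, take $\mu=\mu_+$. If $\int\chi\,d\mu_-\ge0$, take $\mu=\mu_-$. Otherwise take the convex combination for which $\int\chi\,d\mu=0$.
\end{proof}

In the following examples $F$ is trivial. Each is a boundary component of the complex $b$-manifold $[-\infty,\infty]\times\N$, with $\rr=e^s$ near $s=-\infty$.

\begin{example}
Let $n\ge1$ and let $M$ be a complex matrix with $M+M^*>0$. The flow $e^{sM}$ identifies $\C^{n+1}\setminus0$ with $X=\R\times S^{2n+1}$. By \eqref{CR} and Hartogs' theorem, the root vectors of $A_0$ span the polynomials. The eigenvalues are $-i\sum\alpha_j\lambda_j$, where $\alpha$ is a multi-index and the $\lambda_j$ are the eigenvalues of $M$. So the exponent in Theorem~\ref{Weyl} is attained. If some ratio $\lambda_j/\lambda_k$ is not real, no strip contains the spectrum.

Now take $n=1$ and $M=\left[\begin{smallmatrix}1&0\\ \e&1\end{smallmatrix}\right]$ with small $\e\ne0$. On homogeneous polynomials of degree $k$, $iA_0=k+\e z_1\partial_{z_2}$ is a single Jordan block. So $\mathfrak H^0_{-ik}$ contains a class with a pole of order $k+1$.
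\end{example}

\begin{example}
Let $M\in SL_2(\Z)$ have an eigenvalue $\kappa>1$. Let $\N$ be the quotient of $(\C/\Z[i])^2\times\R$ by $(z,t+1)\sim(Mz,t)$. Let $\Veebar$ be spanned by the $\partial_{\bar z_j}$ and $\T=\partial_t$, and let $\beta=-i\Deebar t$. Then $a=0$, and the topological entropy is $2\log\kappa$. If $\ell\ne0$ is a complex linear form with $\ell\circ M=\kappa\ell$, then $u=\kappa^td\bar\ell$ descends to $\N$. It is $\deebarb$-closed, is not exact on the fibers, and satisfies $Pu=-(\log\kappa)u$. So $-\log\kappa\in\spec^1_{b,\N}(\bdeebar)$, and equality holds in Theorem~\ref{Entropy}.
\end{example}

\section{Completeness}\label{sCompleteness}

\begin{theorem}\label{Complete}
The sum of the spaces $\Root^q_\sigma$ is dense in $\Ha^q$ in each of the following cases:
\[
\textup{(a)}\ \ \vartheta<\pi/(n+1);\qquad\textup{(b)}\ \ q=n;\qquad\textup{(c)}\ \ q=0.
\]
\end{theorem}

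Case (a) includes all structures with constant $a$ and all uniquely ergodic flows. We prove (a) and (b) in this section.

\begin{lemma}\label{PL}
Let $g,h\in\Ha^q$. Suppose that $f(\sigma)=\langle R(\sigma)g,h\rangle$ is entire, and that $|f(\sigma)|\le Ce^{C|\sigma|}$ outside two opposite open sectors of opening less than $\pi/(n+1)$. Then $\langle g,h\rangle=0$.
\end{lemma}

\begin{proof}
For large $\lambda$ put $K=\lambda R(\lambda)$, $\sigma=\lambda(1-z)$, and $d(z)=\det(I-z^pK^p)$. Then
\[
R(\sigma)=R(\lambda)(I+zK+\dots+z^{p-1}K^{p-1})(I-z^pK^p)^{-1}.
\]
By Theorem~\ref{Weyl} and (A4), both $d$ and the product $d\cdot f$ are bounded by $e^{C\lambda^{n+1}}$ on $|z|=3$. The mean of $\log|d|$ on that circle is nonnegative, since $d(0)=1$. So the mean of $\log^+|f|$ is $O(\lambda^{n+1})$. By subharmonicity $\log^+|f|=O(\lambda^{n+1})$ on $|z|\le2$, and thus $f$ has order at most $n+1$.

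The Phragm\'en--Lindel\"of theorem in the two given sectors now shows that $f$ has exponential type. By Proposition~\ref{Operator}, $f$ tends to zero in $\Sigma_0$, whose complement consists of two sectors of opening less than $\pi$. A second application shows that $f$ is bounded. Hence $f=0$, and \eqref{Weak} gives $\langle g,h\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complete}\textup{(a)}]
If $h$ is orthogonal to all root vectors, then $\langle R(\sigma)g,h\rangle$ is entire for every $g$. By Proposition~\ref{Operator}(2), Lemma~\ref{PL} applies with sectors slightly larger than $S$. So $h=0$.
\end{proof}

In degree zero, $\Ha^0=Z^0$, $A_0$ is a restriction of $P$, and $R(\sigma)$ is a restriction of $G(\sigma)$. For an open interval $I$, let $\Hol(I)$ be the space of holomorphic sections of $F$ over $I\times\N$. A \emph{root section} of exponent $\sigma$ is an element of $\Hol(\R)$ killed by a power of $D_s-\sigma$. By \eqref{CR}, these are the sections $e^{isA_0}u$ with $u\in\Root^0_\sigma$. Each $U\in\Hol(I)$ has components $U_\sigma(s)=\pi_\sigma U(s)$, which extend to root sections.

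Call $x\in\N$ \emph{regular} if $t^{-1}\int_0^ta(\a_{t'}x)\,dt'$ has a limit as $|t|\to\infty$. By the ergodic theorem, every nonempty closed invariant subset of $\N$ contains a regular point.

\begin{lemma}\label{Jets}
Let $U\in\Hol(I)$, $s\in I$, and let $x$ be regular. For each $k$, the $k$-jet of $U$ at $(s,x)$ is the jet of a finite linear combination of the root sections $D_s^jU_\sigma$. In particular, $U=0$ if all its components vanish.
\end{lemma}

\begin{proof}
By \eqref{CR}, the $k$-jet of $U$ at $(s,x)$ is determined by the $k$-jet of $u=U(s)$ at $x$. So it suffices to show that $\ell(u)=0$ whenever $\ell$ is a linear form on $k$-jets at $x$ that kills all $A_0^j\pi_\sigma u$. For such $\ell$, the function $f(\sigma)=\ell(R(\sigma)u)$ is entire. Fix a large real $\lambda$. For large $m$, the form $\ell R(\lambda)^m$ is bounded on $\Ha^0$ by Sobolev's lemma, say equal to $\langle\cdot,h\rangle$. With $g=(\lambda-P)^mu$ we have $f(\sigma)=\langle R(\sigma)g,h\rangle$ and $\ell(u)=\langle g,h\rangle$.

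Away from the poles of $G$, the section $v=R(\sigma)u$ is smooth and solves the equation $(\Lie_\T+\sigma(1+ia))v=(1+ia)u$. Therefore
\begin{equation}\label{Duhamel}
f(\sigma)=\ell(W_t(\sigma)v)-\int_0^t\ell\big(W_{t'}(\sigma)((1+ia)u)\big)\,dt'.
\end{equation}
Let $c$ be the limit of the averages at $x$. Fix $\e>0$ and suppose $|\Re\sigma-c\Im\sigma|\ge\e|\sigma|$. We have $|\int_0^ta(\a_{t'}x)dt'-ct|\le\e|t|/2+C_\e$, and the derivatives of the flow grow at most exponentially. So for $t$ of sign opposite to that of $\Re\sigma-c\Im\sigma$, \eqref{Group} gives
\[
|\ell(W_t(\sigma)w)|\le C(1+|\sigma|)^k\exp\big(C|t|-\e|\sigma||t|/2+C_\e|\sigma|\big)\|w\|_{C^k}.
\]
For large $\sigma$ we may let $|t|\to\infty$ in \eqref{Duhamel}, and we find $|f(\sigma)|\le Ce^{C|\sigma|}$, with $C$ depending on $\e$. For small $\e$, Lemma~\ref{PL} applies.
\end{proof}

\begin{lemma}\label{Jump}
Let $u\in\Dom A_0$. There is a holomorphic section $U$ on $\{s\ne0\}$, real analytic as an $\Ha^0$-valued function of $s$, such that $U(s)-U(-s)\to u$ in $L^2$ as $s\downarrow0$. If $\pi_\sigma u=0$, then $\pi_\sigma U(s)=0$ for all $s\neq0$.
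\end{lemma}

\begin{proof}
Take a horizontal line that misses the spectrum. Bend its far ends, within $\Sigma_0$, into rays on which $s\,\Im\sigma\to+\infty$, and integrate from left to right:
\[
U(s)=\frac1{2\pi i}\int e^{i\sigma s}R(\sigma)u\,d\sigma.
\]
This is analytic in $s\neq0$ and satisfies $D_sU=A_0U$, so it is holomorphic by \eqref{CR}. For $\lambda$ above both contours, write
\[
R(\sigma)u=\frac{u}{\sigma-\lambda}+\frac{R(\sigma)(A_0-\lambda)u}{\sigma-\lambda}.
\]
The first term contributes $e^{i\lambda s}u$ for $s>0$ and $0$ for $s<0$. The second is $O(|\sigma|^{-2})$ in $\Sigma_0$, so its contribution is continuous at $s=0$. The last assertion holds because $\pi_\sigma$ commutes with the resolvent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complete}\textup{(b)}]
Let $\Veebar^\perp\subset\C T^*\N$ be the annihilator of $\Veebar$. The exterior derivative induces a $\Deebar$-operator on $\Wedge^n\Veebar^\perp$, hence on $F'=F^*\otimes\Wedge^n\Veebar^\perp$. Primes will refer to this bundle. Orient $\N$ by $\T$ and the complex structure of $T\N/\R\T$. The bilinear pairing
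\[
[w,u]=\int_\N w\wedge\beta\wedge u
\]
identifies $L^2(\N;F')$ with the dual of $L^2(\N;E^n)=Z^n$. By Stokes' theorem,
\[
[w,\deebarb v]=\pm\int\deebarb w\wedge\beta\wedge v,\qquad[w,Pu]=-[P'w,u].
\]
The second identity comes from $\int d(w\wedge u)=0$ and $E^{n+1}=0$. By the first, $(\Ha^0)'$ is the annihilator of $\overline{B^n}$, that is, the dual of $\Ha^n$. By the second, $[w,R(\sigma)h]=-[R'(-\sigma)w,h]$ for $w\in(\Ha^0)'$ and $h\in\Ha^n$.

Suppose that $w$ annihilates all root vectors of $A_n$. Then $R'(\sigma)w$ is entire. So all Riesz projections of $w$ vanish, and hence so do those of $R'(\lambda)w\in\Dom A_0'$. Lemmas \ref{Jump} and \ref{Jets} give $R'(\lambda)w=0$. Thus $w=0$.
\end{proof}

\section{Holomorphic sections}\label{sSections}

Fix a $\Q$-linear map $k:\C\to\C$. We shall show that multiplying the root sections of exponent $\sigma$ by $k(\sigma)$ defines a differential operator, and then exponentiate it.

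Let $\mathfrak M$ be the field of meromorphic functions on $X$, and $\mathfrak M_0$ the subfield killed by $D_s$. A \emph{root function} of exponent $\tau$ is an element of $\mathfrak M$ killed by a power of $D_s-\tau$. It is an \emph{eigenfunction} if it is nonzero and killed by $D_s-\tau$. The exponents of eigenfunctions form a group $\Lambda$, which contains the exponent of every nonzero root function. The use of logarithmic differentials in the next proof is modeled on Ax \cite{Ax}.

\begin{lemma}\label{Derivation}
The group $\Lambda$ is finitely generated. Given finitely many root functions $g_i$ with exponents $\rho_i$, there is, at each point outside a proper analytic subset of $X$, a $(1,0)$-vector $\eta$ with $\eta g_i=k(\rho_i)g_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_d\in\mathfrak M_0$ with $db_1\wedge\dots\wedge db_d\not\equiv0$ and $d\geq 0$ maximal. Choose $\varphi\in\mathfrak M$ with $D_s\varphi=1$; if there is none, omit $\varphi$ from what follows. Let $f_1,\dots,f_r$ be eigenfunctions whose exponents $\tau_j$ are independent over $\Q$.

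Let $\Delta$ be the analytic set where one of $b_i,\varphi,f_j^{\pm1}$ is not holomorphic or the $db_i$ are dependent. For $y\notin\Delta$, let $L$ be the component through $y$ of $\{b=b(y)\}\setminus\Delta$. It is a complex manifold, invariant under the flows of $\partial_s$ and $\tilde\T$, and its closure is an irreducible analytic set. By maximality of $d$, an element of $\mathfrak M_0$ that is holomorphic at $y$ restricts to a constant on $L$.

We claim that the classes of the $df_j/2\pi if_j$ in $H^1(L;\Z)$ are independent. Otherwise some Laurent monomial $f$ in the $f_j$, of exponent $\tau\neq0$, equals $e^{i\tau\zeta}$ with $\zeta$ holomorphic on $L$. Let $\hat L$ be the normalization of the closure of $L$. The meromorphic function $f$ has neither zeros nor poles on $\hat L$, since a small loop around either would give a period. The complement of a proper analytic set in a connected open subset of $\hat L$ is connected. So $i\tau\zeta$ is locally on $\hat L$ a branch of $\log f$, and $\zeta$ extends to $\hat L$. Normalization is proper and $\N$ is compact, so $\zeta$ is bounded on $L\cap\{s=0\}$. As $\partial_s\zeta=1$, the function $\Im\zeta$ is bounded on $L$. This contradicts $\tilde\T\zeta=i$ and proves the claim. Thus there are $r$ loops in $L$ on which these classes have a nonsingular integer period matrix.

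Next, the forms $db_i$, $d\varphi$, $df_j/f_j$ are independent at a generic point. Otherwise take a shortest relation among them over $\mathfrak M$, with one coefficient equal to $1$. The forms are translation invariant, so the coefficients lie in $\mathfrak M_0$. For generic $y$, the relation restricts on $L$ to $c_0d\varphi+\sum c_jdf_j/f_j=0$ with constants not all zero. Periods give $c_j=0$ for $j\geq1$, and evaluation on $\partial_s$ gives $c_0=0$, a contradiction.

In particular $r\le n+1$. Take $r$ maximal. Then $\Lambda\subset\sum\Q\tau_j$ is countable. For each $\tau\in\Lambda$ choose an eigenfunction $f_\tau$. If $m\tau=\sum m_j\tau_j$ with integers $m>0$ and $m_j$, then
\begin{equation}\label{Power}
f_\tau^m=b_\tau\prod f_j^{m_j},\qquad b_\tau\in\mathfrak M_0.
\end{equation}
Choose $y$ at which all the $f_\tau$ are holomorphic and nonzero. By \eqref{Power}, each $f_\tau$ restricts to a holomorphic function without zeros on $L$, so $df_\tau/2\pi if_\tau$ has integer periods. If $e$ is the determinant of the period matrix above, it follows that $e\Lambda\subset\sum\Z\tau_j$. Hence $\Lambda$ is finitely generated.

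Finally, let $g\ne0$ be a root function of exponent $\tau$. Then $g/f_\tau$ is killed by a power of $D_s$, so it is a polynomial in $\varphi$ over $\mathfrak M_0$. (If $D_s^2h=0\ne D_sh$, then $D_s(h/D_sh)=1$, so $\varphi$ exists whenever it is needed.) Choose $\eta$ with $\eta b_i=\eta\varphi=0$ and $\eta f_j=k(\tau_j)f_j$. At a generic point $\eta$ kills the finitely many elements of $\mathfrak M_0$ involved, and \eqref{Power} gives $\eta g=k(\tau)g$.
\end{proof}

\begin{proposition}\label{Grading}
The subgroup of $\C$ generated by $\spec A_0$ is finitely generated. There are operators $\Theta:\Hol(I)\to\Hol(I)$, compatible with restriction and translation, such that $(\Theta U)_\sigma=k(\sigma)U_\sigma$ and, whenever $[s-1,s+1]\subset I$,
\begin{equation}\label{Cauchy}
\sup_{\{s\}\times\N}|\Theta^jU|\le C^{j+1}j!\sup_{[s-1,s+1]\times\N}|U|.
\end{equation}
The constant $C$ is independent of $j$, $s$, $I$ and $U$.
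\end{proposition}

\begin{proof}
By Lemma~\ref{Jets} we may assume that nonzero root sections exist. Write $j^1U$ for the holomorphic $1$-jet of $U$. Translations act on the jet bundle, so $D_s$ acts on its sections and commutes with $j^1$. Choose successively root sections $U_1,\dots,U_m$, with exponents $\sigma_i$, whose $1$-jets are independent over $\mathfrak M$, until no more can be added. At each step replace $U_i$ by the last $(D_s-\sigma_i)^lU_i$ whose jet is independent of the earlier ones. Then
\[
\Omega=j^1U_1\wedge\dots\wedge j^1U_m\quad\text{satisfies}\quad D_s\Omega=(\sigma_1+\dots+\sigma_m)\Omega.
\]
So the zero set $\Delta$ of $\Omega$ is invariant under both flows.

We have $j^1U\wedge\Omega=0$ for root sections. By Lemma~\ref{Jets} and unique continuation, the same holds for all $U\in\Hol(I)$. Hence $j^1U=\sum g_i\,j^1U_i$ with meromorphic $g_i$. These are given by $g_i\Omega=\Omega_i(U)$, where $\Omega_i(U)$ is $\Omega$ with its $i$-th factor replaced by $j^1U$. Define
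\[
\Theta U=\sum k(\sigma_i)g_iU_i.
\]
This is a meromorphic section, holomorphic off $\Delta$.

Suppose that $U\ne0$ is a root section of exponent $\sigma$. Then $g_i$ is a root function of exponent $\sigma-\sigma_i$. So $\sigma\in\sigma_i+\Lambda$ for some $i$, which proves the first assertion. The relation between the jets says that $U=\sum g_iU_i$ and $\sum dg_i\otimes U_i=0$. Contracting with the vector of Lemma~\ref{Derivation} gives $\sum k(\sigma-\sigma_i)g_iU_i=0$, that is,
\[
\Theta U=k(\sigma)U.
\]
Thus off $\Delta$, the operator $\Theta$ comes from the bundle map that sends the $1$-jet of each root section $U$ to $k(\sigma)U$. It therefore commutes with translations and with $D_s$.

We now show that $\Theta U$ is holomorphic for every $U\in\Hol(I)$. The section
\[
\Omega\otimes\Theta U=\sum k(\sigma_i)\,\Omega_i(U)\otimes U_i
\]
is obtained from $U$ by a first order operator with holomorphic coefficients. Let $x$ be regular, and let $\Hol_y(F)$ be the module of germs at $y=(s,x)$. For root sections the displayed germ lies in $\Omega\otimes\Hol_y(F)$. By Lemma~\ref{Jets}, for general $U$ it lies in that submodule modulo every power of the maximal ideal. By Krull's intersection theorem it lies in the submodule, so $\Theta U$ is holomorphic at $y$. The polar set of $\Theta U$ has pure codimension one and lies in $\Delta$. It is thus a union of irreducible components of $\Delta\cap(I\times\N)$, and both local flows preserve it. So it equals $I\times\N_0$ with $\N_0$ closed and $\a_t$-invariant. Since $\N_0$ contains no regular point, it is empty.

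For $\sigma\in\spec A_0$, let $l=\dim\Root^0_\sigma$ and $V(s)=(A_0-\sigma)^{-l}(U(s)-U_\sigma(s))$, the inverse being taken on $\ker\pi_\sigma$. Then $V\in\Hol(I)$ by \eqref{CR}, and $U=U_\sigma+(D_s-\sigma)^lV$. Applying $\Theta$ and then $\pi_\sigma$ gives $(\Theta U)_\sigma=k(\sigma)U_\sigma$.

It suffices to prove \eqref{Cauchy} for $s=0$. Each point of $\{0\}\times\N$ is the center of a small holomorphic disc whose boundary misses $\Delta$, and nearby parallel discs have the same property. By the maximum principle, there is a compact set $K\subset((-1,1)\times\N)\setminus\Delta$ with $\sup_{\{0\}\times\N}|V|\le C\sup_K|V|$ for all $V\in\Hol(I)$. Take $V=\Theta^jU$. Near each point of $K$, $\Theta$ acts on $\Hol(I)$ as a fixed first order operator with holomorphic coefficients. Cauchy's estimates on $j$ nested polydiscs give a factor $(Cj)^j\le(eC)^jj!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complete}\textup{(c)}]
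Choose $\Q$-linear maps $k_1,\dots,k_r:\C\to\Q$ such that $k=(k_1,\dots,k_r)$ identifies the group generated by $\spec A_0$ with $\Z^r$. Let $\Theta_1,\dots,\Theta_r$ be the corresponding operators. By \eqref{Cauchy}, there is an integer $l$ with the following property. For $|\theta|\le2\pi/l$ and every $s_0$, the power series of $e^{i\theta\Theta_j}$ maps $\Hol(s_0,\infty)$ to $\Hol(s_0+1,\infty)$, continuously in $\theta$ and the section jointly.

For $U\in\Hol(0,\infty)$ and $\theta\in[0,2\pi]^r$, put
\[
U^\theta=\prod_j\big(e^{i\theta_j\Theta_j/l}\big)^lU\in\Hol(rl,\infty).
\]
Its components are $e^{i\theta\cdot k(\sigma)}U_\sigma$. So each Fourier coefficient of $\theta\mapsto U^\theta$ has at most one nonzero component. By Lemma~\ref{Jets}, it is a root section.

Let $h\in\Ha^0$ be orthogonal to all root vectors. For $s>rl$, all Fourier coefficients of the continuous function $\theta\mapsto\langle U^\theta(s),h\rangle$ vanish. Taking $\theta=0$ gives $\langle U(s),h\rangle=0$. The same argument applies on $s<0$. Now let $u\in\Dom A_0$, and let $U$ be the section of Lemma~\ref{Jump}. Then $\langle U(s),h\rangle$ vanishes for large $|s|$, and by analyticity for all $s\ne0$. Hence $\langle u,h\rangle=0$. Since $\Dom A_0$ is dense, $h=0$.
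\end{proof}

\appendix
\section{Results used in the proofs}

All manifolds below are closed.
\begin{enumerate}
\item[(A1)] A holomorphic family of Fredholm operators on $\C$ that is invertible at one point has a meromorphic inverse, whose singular Laurent coefficients have finite rank \cite{GS}.
\item[(A2)] All powers of a symmetric first order differential operator are essentially selfadjoint on $C^\infty$ \cite{Ch}. Hence the operator and its square have the same distributional kernel in $L^2$.
\item[(A3)] Friedrichs mollifiers at scale $1/\nu$, $\nu\ge1$, are smoothing operators $\Phi$ with $\|\Phi w\|_1\le C\nu\|w\|$ and $\|w-\Phi^\star w\|\le C\nu^{-1}\|w\|_1$. They and their commutators with any fixed first order differential operator are bounded on $L^2$ uniformly in $\nu$.
\item[(A4)] The eigenvalues $\lambda_j$ of a compact operator, counted with algebraic multiplicity, and its singular values satisfy $\sum|\lambda_j|^p\le\sum s_j^p$ for $p>0$. For integer $p$, the trace norm of its $p$-th power is at most $\sum s_j^p$. If $K$ has trace norm $t$, then $|\det(I-K)|$ and $\|\det(I-K)(I-K)^{-1}\|$ are at most $e^t$ \cite[Chapters II, IV, V]{GK}.
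\item[(A5)] For a $C^\infty$ diffeomorphism $f$ and a smooth real function $g$,
\[
\lim_{m\to\infty}\frac1m\log\int e^{\sum_{j<m}g(f^jx)}\max_k\|\Wedge^kd_xf^m\|\,dx=\max_\nu\Big(h_\nu(f)+\int g\,d\nu\Big),
\]
where $\nu$ ranges over the invariant probability measures. This is Kozlovski's formula for the pressure \cite{Ko} combined with the variational principle. The maximum is attained by a theorem of Newhouse \cite{Ne}.
\item[(A6)] If $f$ is a skew product acting by rotations on circle fibers, then an invariant measure and its projection to the base have the same entropy \cite{LW}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.
\bibitem{AJ} H. Arg\"uz and D. Joyce, \emph{B-complex manifolds with generalized corners. I. Newlander--Nirenberg theorems}, arXiv:2604.22642.
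\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.
\bibitem{BF} T. Barron and M. Francis, \emph{The Newlander--Nirenberg theorem for complex $b$-manifolds}, arXiv:2310.08013.
\bibitem{CG} S. Chatterjee and S. Gorai, \emph{A study of spirallike domains: polynomial convexity, Loewner chains and dense holomorphic curves}, arXiv:2307.05429.
\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.
\bibitem{Di} T.-C. Dinh, \emph{Suites d'applications m\'eromorphes multivalu\'ees et courants laminaires}, J. Geom. Anal. \textbf{15} (2005), 207--227.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.
\bibitem{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. \textbf{13} (1971), 603--625.
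\bibitem{Ko} O. S. Kozlovski, \emph{An integral formula for topological entropy of $C^\infty$ maps}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 405--424.
\bibitem{KM} T. Krainer and G. A. Mendoza, \emph{Elliptic complexes of first-order cone operators: ideal boundary conditions}, arXiv:1611.06526.
\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. \textbf{16} (1977), 568--576.
\bibitem{Me1} G. A. Mendoza, \emph{Complex $b$-manifolds}, arXiv:1302.0732.
\bibitem{Me2} G. A. Mendoza, \emph{Hypoellipticity and vanishing theorems}, arXiv:1301.5818.
\bibitem{Ne} S. E. Newhouse, \emph{Continuity properties of entropy}, Ann. of Math. \textbf{129} (1989), 215--235.
\bibitem{OV} L. Ornea and M. Verbitsky, \emph{Coherent sheaves on subvarieties in Hopf manifolds}, arXiv:2606.06072.
\end{thebibliography}

\end{document}
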